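\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assU}{Assumption U}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SD}{\mathscr{D}^{2\alpha}_Y}
\newcommand{\br}{[\dot{\mathbf{Y}}]}
\newcommand{\hW}{\widehat{W}}

\title{A direct proof of existence and uniqueness\\ for the rough filtering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
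\maketitle

\begin{abstract}
Bugini, Friz, L\^e and Zhang (2025) showed that the rough Zakai equation of nonlinear filtering has a unique measure-valued solution, under smoothness conditions that do not grow with the dimension of the signal. Their uniqueness proof rests on the regularity theory of backward rough PDEs, and through it on the differentiability of rough stochastic differential equations. We give a self-contained proof that needs neither. Every solution is the limit of one explicit scheme. The scheme is bounded in $\C^3_b$ because the squares of the derivatives are dominated by a product of positive operators, and such products can be bounded by doubling the time interval. The argument covers the full range of coefficients of the original theorem, removes its a priori H\"older condition on the solution, and applies to signed measures.
\end{abstract}

\tableofcontents

\section{Introduction}

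The subject of this article is the rough Zakai equation
\begin{equation}\label{eq:zakai}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_r(A_r\varphi)\,dr+\int_0^t\mu_r(\Gamma_r\varphi)\,d\BY_r ,
\end{equation}
which describes the unnormalised filter of a diffusion once the observation has been frozen to a deterministic rough path $\BY$. The unknown is a curve of finite measures on $\R^d$. The operator $A_r$ is of second order and may degenerate, and $\Gamma_r$ is of first order. A solution is given by the rough Kallianpur--Striebel formula
\[
\mu^\BY_t(\varphi)=\E[Z_t\varphi(X_t)],
\]
where $X$ is the signal and $Z$ the likelihood. The hard question is whether there are others.

The usual approach is duality: one tests a solution against a regular solution of a backward equation. For the stochastic Zakai equation see Bensoussan \cite{Ben92}. Crisan--Pardoux \cite{CP24} treat correlated noise and observation-dependent coefficients by backward SPDEs, which costs more than $d/2+2$ derivatives of the coefficients. Xiong--Xu--Yang \cite{XXY26} also use backward SPDEs, for unbounded coefficients and independent noises. In the rough setting, duality appears in Diehl--Friz--Stannat \cite{DFS17} and Bugini--Friz--Stannat \cite{BFS25}.

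Bugini--Friz--L\^e--Zhang \cite[Theorems 3.8 and 3.11]{BFLZ25} proved existence and uniqueness for \eqref{eq:zakai} with a number of derivatives independent of $d$. Their backward solution is imported from \cite{BFS24}, where it is obtained by differentiating a rough Feynman--Kac formula in the starting point. This calls on nonlinear and linear rough SDEs \cite{FHL21,BCN24}, their differentiability in a parameter, stochastic sewing, and John--Nirenberg estimates for the exponential weight. The backward equation must then be converted to non-geometric form and paired with \eqref{eq:zakai} by a rough product rule.

\medskip
{\em Contributions of this article.} We reprove both theorems from one explicit family of operators $P_{s,t}$, a single Euler-type step for $(X,Z)$. Taylor's formula and mollification show that $\mu$ solves \eqref{eq:zakai} if and only if
\[
|\mu_t(\varphi)-\mu_s(P_{s,t}\varphi)|\lesssim |t-s|^{3\alpha}|\varphi|_{\C^3_b},
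\]
where $\alpha>1/3$ is the H\"older exponent of $\BY$. For $\mu^\BY$ this inequality follows from the expansions that define $(X,Z)$, which gives existence (Section \ref{sec:existence}). Summing it along a grid gives uniqueness (Section \ref{sec:uniqueness}), provided that the products $P_{t_0,t_1}\cdots P_{t_{n-1},t_n}$ are bounded on $\C^3_b$ uniformly in $n$.

That bound is the main point, and it is proved in Section \ref{sec:regularity}. It cannot be obtained by multiplying norms, since each factor has norm $1+O(n^{-\alpha})$ only. Instead, collect the derivatives of $\varphi$ up to order three in a vector $J\varphi$. By Jensen's inequality, the evolution of the matrix $J\varphi\,J\varphi^\top$ is dominated by positive operators. The norm of a positive operator is attained at the constant identity matrix. This function is smooth, so estimates that lose derivatives are good enough, and these follow from a short dyadic recursion.

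The uniqueness proof thus solves no rough or stochastic differential equation and quotes no theorem about them. It also gives a little more than \cite[Theorem 3.11]{BFLZ25}. Solutions may be signed, no H\"older condition is imposed on them, and the scheme converges at rate $n^{1-3\alpha}$. The Kushner--Stratonovich equation follows by normalisation (Section \ref{sec:KS}). The existence theorem is a statement about $(X,Z)$, and we take this pair as given. We do not revisit the separate results of \cite{BFLZ25} on Lipschitz dependence on $\BY$, Kalman--Bucy filters and randomisation.

Several ingredients are borrowed. That consistency and stability imply convergence is the principle of Lax--Richtmyer \cite{LR56}. The rough part of the scheme, and the idea of proving uniqueness by comparison with it, are due to Davie \cite{Dav08}. Lemma \ref{lem:flow} is his estimate in a $\C^3_b$ norm, in the approximate flow form of \cite{Bai15,BL19}. Estimating squares of derivatives is the method of Bernstein and Ole\u{\i}nik, see \cite[Section 3.2]{SV79}. Trading space regularity for time regularity by mollification, and closing an estimate by testing a nonnegative quantity against a constant, are devices from the theory of unbounded rough drivers \cite{BG17,DGHT19}. Lemma \ref{lem:positive} combines these with the dyadic argument of the non-commutative sewing lemma \cite{FPM08}. Our contribution is this lemma and its use in place of the backward equation.

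\section{Notation}\label{sec:notation}

We write $|\cdot|_0$ for the supremum norm and $\C^0_b$ for the bounded continuous functions on $\R^d$. Let $\beta=k+\theta$ with $k\in\mathbb N_{\ge0}$ and $\theta\in(0,1]$. Then $\C^\beta_b$, with norm $|\cdot|_\beta$, consists of the functions whose derivatives of order $0,\dots,k$ are bounded and whose $k$-th derivative is $\theta$-H\"older. As in \cite{BFLZ25}, $\C^3_b$ therefore requires only a Lipschitz second derivative. These spaces are algebras.

Let $\psi_\varepsilon$ be the convolution of $\psi$ with a smooth, even, compactly supported probability density at scale $\varepsilon$. For $0<\beta\le2$, $\beta\le\beta'\le3$ and bounded $\varepsilon>0$,
\begin{equation}\label{eq:moll}
|\psi-\psi_\varepsilon|_0\lesssim\varepsilon^\beta|\psi|_\beta,\qquad
|\psi_\varepsilon|_{\beta'}\lesssim\varepsilon^{\beta-\beta'}|\psi|_\beta,\qquad
|\psi-\psi_\varepsilon|_1\lesssim\varepsilon|\psi|_2 .
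\end{equation}

We fix $T>0$, $\alpha\in(1/3,1/2]$ and an $\alpha$-H\"older rough path $\BY=(Y,\Y)$ over $\R^{d_Y}$, whose bracket has a bounded derivative $\br$. Definitions are recalled in Appendix \ref{app}. The indices $\kappa,\lambda$ run over $1,\dots,d_Y$ and are summed when repeated. Times satisfy $0\le s\le u\le t\le T$, and $\delta g_{s,t}=g_t-g_s$. Unless stated otherwise,
\[
\ell:=t-s .
\]
Constants in $\lesssim$ and $O(\cdot)$ may depend on $T$, $\BY$, the dimensions, the bounds on the coefficients and the curve $\mu$ under discussion. They do not depend on times, grids, points or test functions. We often use $\ell^{1/2}\lesssim\ell^\alpha$.

A curve $\mu$ of finite signed measures is weakly continuous if $t\mapsto\mu_t(\varphi)$ is continuous for all $\varphi\in\C^0_b$. Its total variation is then bounded on $[0,T]$, by the uniform boundedness principle. By a monotone class argument, $t\mapsto\mu_t(\psi(t,\cdot))$ is bounded and measurable for every bounded Borel function $\psi$.

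\section{The rough filtering equations}

\subsection{Dynamics of signal and likelihood}

The coefficients are Borel functions of $(t,x)$, with $b_t(x),f^\kappa_t(x)\in\R^d$, $\sigma_t(x)\in\R^{d\times d_B}$ and $h^\kappa_t(x)\in\R$. They may depend on the fixed path $\BY$ in any way.

\begin{assE}
We have $\sup_t(|b_t|_1+|\sigma_t|_1)<\infty$, $(f,f')\in\SD\C^\gamma_b$ for some $\gamma\in(1/\alpha,3]$, and $(h,h')\in\SD\C^2_b$.
\end{assE}

This assumption is in force throughout. The operators associated with \eqref{eq:zakai} are
\begin{gather*}
A_t\varphi=b_t\cdot\nabla\varphi+\tfrac12\sigma_t\sigma_t^\top:D^2\varphi
+\big(\tfrac12D^2\varphi(f^\kappa_t,f^\lambda_t)+h^\lambda_tf^\kappa_t\cdot\nabla\varphi\big)\br^{\kappa\lambda}_t,\\
\Gamma^\kappa_t\varphi=f^\kappa_t\cdot\nabla\varphi+h^\kappa_t\varphi,\qquad
\Gamma'^{\kappa\lambda}_t\varphi=f'^{\kappa\lambda}_t\cdot\nabla\varphi+h'^{\kappa\lambda}_t\varphi,\qquad
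\Gamma^{\kappa\lambda}_t=\Gamma^\kappa_t\Gamma^\lambda_t+\Gamma'^{\lambda\kappa}_t .
\end{gather*}
For $|\varphi|_3\le1$, the Leibniz rule gives
\begin{gather}
|\Gamma^\kappa_t\varphi|_2+|\Gamma'^{\kappa\lambda}_t\varphi|_1+|\Gamma^{\kappa\lambda}_t\varphi|_1+|A_t\varphi|_1\lesssim1,\label{eq:space}\\
|\delta\Gamma^{\kappa\lambda}_{s,t}\varphi|_0\lesssim\ell^\alpha,\qquad
|\delta\Gamma^\lambda_{s,t}\varphi-\Gamma'^{\lambda\kappa}_s\varphi\,\delta Y^\kappa_{s,t}|_0\lesssim\ell^{2\alpha}.\label{eq:time}
\end{gather}

It is convenient to treat the logarithm of the likelihood as one more coordinate. Write elements of $\R^d\times\R$ as $z=(z^X,z^Z)$, put $V=(f,h)$ and $V'=(f',h')$, and define maps $\R^d\to\R^d\times\R$ by
\begin{equation}\label{eq:a}
V^{\kappa\lambda}_t=(DV^\lambda_t)f^\kappa_t+V'^{\lambda\kappa}_t,\qquad
a_{s,t}=V^\kappa_s\,\delta Y^\kappa_{s,t}+V^{\kappa\lambda}_s\,\Y^{\kappa\lambda}_{s,t}.
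\end{equation}

Let $B$ be a Brownian motion on a filtered probability space, and let $\E_s=\E(\,\cdot\mid\mathcal F_s)$. The signal $X$ and the likelihood $Z>0$ are the solutions of the rough SDEs
\[
dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dB_t+f_t(X_t)\,d\BY_t,\qquad dZ_t=Z_th_t(X_t)\,d\BY_t,\quad Z_0=1 .
\]
By the definition of a solution, they are continuous adapted processes with
\begin{align}
X_t&=X_s+\int_s^tb_r(X_r)\,dr+\int_s^t\sigma_r(X_r)\,dB_r+a^X_{s,t}(X_s)+X^\natural_{s,t},\label{eq:X}\\
Z_t&=Z_s\big(1+h^\kappa_s\,\delta Y^\kappa_{s,t}+(\Gamma^{\kappa\lambda}_s1)\,\Y^{\kappa\lambda}_{s,t}\big)(X_s)+Z^\natural_{s,t},\label{eq:Z}
\end{align}
where, with deterministic constants,
\begin{equation}\label{eq:rem}
\E_s|X^\natural_{s,t}|^2\lesssim\ell^{4\alpha},\quad|\E_sX^\natural_{s,t}|\lesssim\ell^{3\alpha},\quad
\|Z^\natural_{s,t}\|_{L_2}\lesssim\ell^{2\alpha},\quad\|\E_sZ^\natural_{s,t}\|_{L_2}\lesssim\ell^{3\alpha}.
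\end{equation}
Under Assumption E such a pair exists for every $\mathcal F_0$-measurable $X_0$, see \cite[Theorem 4.6]{FHL21} and \cite[Section 3]{BCN24}. This is the setting of \cite[Section 3.1]{BFLZ25}, and it serves to define
\[
\mu^\BY_t(\varphi):=\E[Z_t\varphi(X_t)].
\]
The pair $(X,Z)$ plays no role in the proof of uniqueness.

\subsection{A positive one-step scheme}

For $a:\R^d\to\R^d\times\R$ define the weighted composition operator
\[
W[a]\varphi(x)=e^{a^Z(x)}\,\varphi\big(x+a^X(x)\big).
\]
For $s<t$, let $\tau$ be uniform on $[s,t]$ and let $\xi$ be uniform on $\{-1,1\}^{d_B}$, independent of $\tau$. Set
\begin{equation}\label{eq:P}
\eta_{s,t}=\Big(\int_s^tb_r\,dr+\sqrt{\ell}\,\sigma_\tau\xi,\ \ -\frac12\int_s^th^\kappa_rh^\lambda_r\br^{\kappa\lambda}_r\,dr\Big),\qquad
P_{s,t}\varphi=\E\,W[a_{s,t}+\eta_{s,t}]\varphi .
\end{equation}
The only random term is $\sqrt\ell\,\sigma_\tau\xi$. It is centred and $O(\ell^{1/2})$, and its covariance is $\int_s^t\sigma_r\sigma_r^\top dr$.

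\begin{lemma}[Consistency]\label{lem:taylor}
In the supremum norm,
\[
P_{s,t}\varphi=\varphi+\int_s^tA_r\varphi\,dr+\Gamma^\kappa_s\varphi\,\delta Y^\kappa_{s,t}+\Gamma^{\kappa\lambda}_s\varphi\,\Y^{\kappa\lambda}_{s,t}+O(\ell^{3\alpha}|\varphi|_3).
\]
\end{lemma}

\begin{proof}
Let $|\varphi|_3\le1$. Fix $x$, evaluate all coefficients at $x$, and put $F(z)=e^{z^Z}\varphi(x+z^X)$. The matrix
\[
S^{\kappa\lambda}_r:=D^2F(0)(V^\kappa_r,V^\lambda_r)=D^2\varphi(f^\kappa_r,f^\lambda_r)+(h^\kappa_rf^\lambda_r+h^\lambda_rf^\kappa_r)\cdot\nabla\varphi+h^\kappa_rh^\lambda_r\varphi
\]
is symmetric and $\alpha$-H\"older in $r$. The vector $a_{s,t}+\eta_{s,t}$ is $O(\ell^\alpha)$ and has mean $V^\kappa_s\delta Y^\kappa_{s,t}+O(\ell^{2\alpha})$. Hence Taylor's formula for $F$ gives
\[
P_{s,t}\varphi=\varphi+DF(0)(a_{s,t}+\E\eta_{s,t})+\tfrac12S^{\kappa\lambda}_s\delta Y^\kappa_{s,t}\delta Y^\lambda_{s,t}+\tfrac12\int_s^t\sigma_r\sigma_r^\top:D^2\varphi\,dr+O(\ell^{3\alpha}).
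\]
By the definition \eqref{eq:bracket} of the bracket,
\[
\tfrac12S^{\kappa\lambda}_s\delta Y^\kappa_{s,t}\delta Y^\lambda_{s,t}=S^{\kappa\lambda}_s\Y^{\kappa\lambda}_{s,t}+\tfrac12\int_s^tS^{\kappa\lambda}_r\br^{\kappa\lambda}_r\,dr+O(\ell^{1+\alpha}).
\]
Now $DF(0)V^\kappa_s=\Gamma^\kappa_s\varphi$ and $DF(0)V^{\kappa\lambda}_s+S^{\kappa\lambda}_s=\Gamma^{\kappa\lambda}_s\varphi$. Among the time integrals, the term with $h^\kappa_rh^\lambda_r\varphi$ cancels against $\eta^Z_{s,t}\varphi$. The others add up to $\int_s^tA_r\varphi\,dr$.
\end{proof}

\subsection{Rough Zakai equation: existence}\label{sec:existence}

The following is \cite[Definition 3.6]{BFLZ25}, except that we admit signed measures.

\begin{definition}[Rough Zakai]\label{def:zakai}
A solution of \eqref{eq:zakai} is a weakly continuous curve $\mu$ of finite signed measures such that, for all $\varphi\in\C^3_b$:
\begin{enumerate}[(i)]
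\item $t\mapsto\mu_t(A_t\varphi)$ is integrable;
\item for all values of the free indices,
\begin{align*}
|\mu_t(\Gamma^{\kappa\lambda}_t\varphi)-\mu_s(\Gamma^{\kappa\lambda}_s\varphi)|&\lesssim\ell^\alpha|\varphi|_3,\\
|\mu_t(\Gamma^\lambda_t\varphi)-\mu_s(\Gamma^\lambda_s\varphi)-\mu_s(\Gamma^{\kappa\lambda}_s\varphi)\,\delta Y^\kappa_{s,t}|&\lesssim\ell^{2\alpha}|\varphi|_3;
\end{align*}
\item as $\ell\to0$, the following remainder is $o(\ell)$:
\[
\mu^\natural_{s,t}(\varphi):=\mu_t(\varphi)-\mu_s(\varphi)-\int_s^t\mu_r(A_r\varphi)\,dr-\mu_s(\Gamma^\kappa_s\varphi)\,\delta Y^\kappa_{s,t}-\mu_s(\Gamma^{\kappa\lambda}_s\varphi)\,\Y^{\kappa\lambda}_{s,t}.
\]
\end{enumerate}
\end{definition}

By the last paragraph of Section \ref{sec:notation}, condition (i) is automatic.

\begin{proposition}\label{prop:char}
A weakly continuous curve $\mu$ is a solution of \eqref{eq:zakai} if and only if
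\begin{equation}\label{eq:step}
|\mu_t(\varphi)-\mu_s(P_{s,t}\varphi)|\lesssim\ell^{3\alpha}|\varphi|_3,\qquad\varphi\in\C^3_b .
\end{equation}
In that case, for every $\beta\in(0,1]$,
\begin{equation}\label{eq:holder}
|\mu_t(\psi)-\mu_s(\psi)|\lesssim\ell^{\beta\alpha}|\psi|_\beta,\qquad\psi\in\C^\beta_b .
\end{equation}
\end{proposition}

\begin{proof}
We show that both properties are equivalent to
\begin{equation}\label{eq:natural}
|\mu^\natural_{s,t}(\varphi)|\lesssim\ell^{3\alpha}|\varphi|_3 .
\end{equation}

\noindent{\em Step (1): a solution satisfies \eqref{eq:natural}.}
By (ii) and Chen's relation \eqref{eq:chen}, we have $|(\mu^\natural_{s,t}-\mu^\natural_{s,u}-\mu^\natural_{u,t})(\varphi)|\le C\ell^{3\alpha}|\varphi|_3$. Bisect $[s,t]$ $n$ times and use (iii) on the last generation of intervals:
\[
|\mu^\natural_{s,t}(\varphi)|\le C\ell^{3\alpha}|\varphi|_3\sum_{0\le j<n}2^{j(1-3\alpha)}+2^no(2^{-n}\ell).
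\]
Since $3\alpha>1$, we may let $n\to\infty$.

\smallskip
\noindent{\em Step (2): \eqref{eq:step} and \eqref{eq:natural} are equivalent and imply \eqref{eq:holder}.}
Put $\varepsilon=\ell^\alpha$. Either estimate, the first through Lemma \ref{lem:taylor}, gives
\begin{equation}\label{eq:first}
|\mu_t(\varphi)-\mu_s(\varphi)-\mu_s(\Gamma^\kappa_s\varphi)\,\delta Y^\kappa_{s,t}|\lesssim\varepsilon^2|\varphi|_2+\varepsilon^3|\varphi|_3 .
\end{equation}
Taking $\varphi=\psi_\varepsilon$ and using \eqref{eq:moll}, we obtain \eqref{eq:holder}:
\[
|\mu_t(\psi)-\mu_s(\psi)|\lesssim|\psi-\psi_\varepsilon|_0+\sum_{j=1}^3\varepsilon^j|\psi_\varepsilon|_j\lesssim\varepsilon^\beta|\psi|_\beta .
\]
By Lemma \ref{lem:taylor},
\[
\mu_t(\varphi)-\mu_s(P_{s,t}\varphi)=\mu^\natural_{s,t}(\varphi)+\int_s^t(\mu_r-\mu_s)(A_r\varphi)\,dr+O(\ell^{3\alpha}|\varphi|_3).
\]
The integral is $O(\ell^{1+\alpha}|\varphi|_3)$ by \eqref{eq:holder} and \eqref{eq:space}. As $1+\alpha\ge3\alpha$, the equivalence follows.

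\smallskip
\noindent{\em Step (3): \eqref{eq:natural} implies that $\mu$ is a solution.}
Only (ii) needs proof. For $\psi\in\C^2_b$, take $\varphi=\psi_\varepsilon$ in \eqref{eq:first}. Then \eqref{eq:moll} yields
\begin{equation}\label{eq:second}
\mu_t(\psi)=\mu_s(\psi)+\mu_s(\Gamma^\kappa_s\psi)\,\delta Y^\kappa_{s,t}+O(\ell^{2\alpha}|\psi|_2).
\end{equation}
Let $|\varphi|_3\le1$. By \eqref{eq:time},
\[
\mu_t(\Gamma^{\kappa\lambda}_t\varphi)=\mu_t(\Gamma^{\kappa\lambda}_s\varphi)+O(\ell^\alpha),\qquad
\mu_t(\Gamma^\lambda_t\varphi)=\mu_t(\Gamma^\lambda_s\varphi)+\mu_t(\Gamma'^{\lambda\kappa}_s\varphi)\,\delta Y^\kappa_{s,t}+O(\ell^{2\alpha}).
\]
In view of \eqref{eq:space}, we may apply \eqref{eq:second} to $\Gamma^\lambda_s\varphi$, and \eqref{eq:holder} with $\beta=1$ to $\Gamma^{\kappa\lambda}_s\varphi$ and $\Gamma'^{\lambda\kappa}_s\varphi$. This gives (ii).
\end{proof}

\begin{theorem}[Existence]\label{thm:existence}
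Under Assumption E, the curve $\mu^\BY$ is a solution of \eqref{eq:zakai} starting from $\mathrm{Law}(X_0)$, and it satisfies \eqref{eq:holder} for every $\beta\in(0,1]$.
\end{theorem}

\begin{proof}
By \eqref{eq:Z} with $s=0$, the process $Z$ is bounded in $L_2$. Since $(X,Z)$ is continuous, $\mu^\BY$ is weakly continuous. It remains to check \eqref{eq:step} for $|\varphi|_3\le1$.

Freeze the coefficients in \eqref{eq:X} at $X_s$, and write $X_t=y+N+\rho$ with
\[
y=X_s+a^X_{s,t}(X_s)+\int_s^tb_r(X_s)\,dr,\qquad N=\int_s^t\sigma_r(X_s)\,dB_r .
\]
By \eqref{eq:X} and \eqref{eq:rem}, $\E_s|X_r-X_s|^2\lesssim\ell^{2\alpha}$ for $r\in[s,t]$. As $b$ and $\sigma$ are Lipschitz, it follows that $\E_s|\rho|^2\lesssim\ell^{4\alpha}$ and $|\E_s\rho|\lesssim\ell^{3\alpha}$. From
\[
|\varphi(X_t)-\varphi(y+N)-\nabla\varphi(y)\cdot\rho|\lesssim(|N|+|\rho|)\,|\rho|
\]
we get $\E_s\varphi(X_t)=\E_s\varphi(y+N)+O(\ell^{3\alpha})$. Given $\mathcal F_s$, the Gaussian vector $N$ has the same mean and covariance as $\sqrt\ell\,\sigma_\tau(X_s)\xi$. Replacing one by the other therefore costs $O(\ell^{3/2})$. The weight $e^{a^Z_{s,t}+\eta^Z_{s,t}}=P_{s,t}1$ is a bounded deterministic function, so with $w=P_{s,t}1(X_s)$ we have
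\[
w\,\E_s\varphi(X_t)=P_{s,t}\varphi(X_s)+O(\ell^{3\alpha}).
\]
By Lemma \ref{lem:taylor} for the function $1$, \eqref{eq:Z} reads $Z_t=Z_s(w+O(\ell^{3\alpha}))+Z^\natural_{s,t}$. Hence
\[
\mu^\BY_t(\varphi)-\mu^\BY_s(P_{s,t}\varphi)=\E\big[\varphi(X_s)\,\E_sZ^\natural_{s,t}\big]+\E\big[(\varphi(X_t)-\varphi(X_s))Z^\natural_{s,t}\big]+O(\ell^{3\alpha}).
\]
Both expectations are $O(\ell^{3\alpha})$, by \eqref{eq:rem} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Uniqueness}\label{sec:uniqueness}

\begin{assU}
We have $\sup_t(|b_t|_3+|\sigma_t|_3)<\infty$, and $(f,f'),(h,h')\in\SD\C^{\gamma+2}_b$ for some $\gamma\in(1/\alpha,3]$.
\end{assU}

This is Assumption U of \cite{BFLZ25}, whose exponent $\theta$ is our $\gamma+2$, without the conditions there on continuity in time for $b$ and $\sigma$. It implies Assumption E. Note that $2<\gamma\le3$. The next bound is proved in Section \ref{sec:regularity}.

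\begin{proposition}\label{prop:bound}
Under Assumption U there is a constant $C$ such that, for all $n$, all equally spaced times $0\le t_0<\dots<t_n\le T$ and all $\varphi\in\C^3_b$,
\[
|P_{t_0,t_1}P_{t_1,t_2}\cdots P_{t_{n-1},t_n}\varphi|_3\le C|\varphi|_3 .
\]
\end{proposition}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Under Assumption U, for each finite signed measure $\nu$ there is at most one solution $\mu$ of \eqref{eq:zakai} with $\mu_0=\nu$. With $t_k=kt/n$, it satisfies
\begin{equation}\label{eq:product}
|\mu_t(\varphi)-\nu(P_{t_0,t_1}\cdots P_{t_{n-1},t_n}\varphi)|\lesssim n^{1-3\alpha}|\varphi|_3,\qquad t\in(0,T],\ \varphi\in\C^3_b .
\end{equation}
\end{theorem}

\begin{proof}
Put $\varphi_n=\varphi$ and $\varphi_k=P_{t_k,t_{k+1}}\varphi_{k+1}$. Then
\[
\mu_t(\varphi)-\nu(\varphi_0)=\sum_{k=0}^{n-1}\big[\mu_{t_{k+1}}(\varphi_{k+1})-\mu_{t_k}(P_{t_k,t_{k+1}}\varphi_{k+1})\big].
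\]
By \eqref{eq:step} and Proposition \ref{prop:bound}, each summand is $O(n^{-3\alpha}|\varphi|_3)$. This proves \eqref{eq:product}. Letting $n\to\infty$, we see that $\nu$ determines $\mu_t(\varphi)$ for all $\varphi\in\C^3_b$, and hence determines $\mu_t$.
\end{proof}

\subsection{Rough Kushner--Stratonovich equation}\label{sec:KS}

The passage to the normalised equation is the classical one, as in \cite[Section 3.5]{BFLZ25}, and we include it for completeness. For a weakly continuous curve $\varsigma$ of finite measures put
\[
\Psi^\lambda=\varsigma(\Gamma^\lambda1),\qquad\Phi^\lambda(\varphi)=\varsigma(\Gamma^\lambda\varphi)-\varsigma(\varphi)\Psi^\lambda .
\]
As Gubinelli derivatives in direction $\kappa$, assign $\Phi^\kappa(\varphi)$ to $\varsigma(\varphi)$ and $\varsigma(\Gamma^{\kappa\lambda}\varphi)-\varsigma(\Gamma^\lambda\varphi)\Psi^\kappa$ to $\varsigma(\Gamma^\lambda\varphi)$. Use the Leibniz rule for products. Following \cite[Definition 3.13 and Theorem 3.16]{BFLZ25}, we call $\varsigma$ a solution if $\Psi$ and $\Phi(\varphi)$ are controlled paths with these derivatives, uniformly for $|\varphi|_3\le1$, and
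\begin{equation}\label{eq:KS}
d\varsigma_t(\varphi)=\varsigma_t(A_t\varphi)\,dt+\Phi^\kappa_t(\varphi)\big(d\BY^\kappa_t-\br^{\kappa\lambda}_t\Psi^\lambda_t\,dt\big).
\end{equation}

\begin{corollary}
Under Assumption U, equation \eqref{eq:KS} has exactly one solution starting from a given probability measure $\nu$. It is $\mu^\BY/\mu^\BY(1)$, where $X_0$ has law $\nu$.
\end{corollary}

\begin{proof}
Since $\mu^\BY_t(1)>0$, the chain rule \eqref{eq:chain} applies to $\mu^\BY(\varphi)/\mu^\BY(1)$. It gives \eqref{eq:KS} with the stated derivatives.

Conversely, let $\varsigma$ be a solution and put
\[
z_t=\exp\Big(\int_0^t\Psi_r\,d\BY_r-\frac12\int_0^t\Psi^\kappa_r\Psi^\lambda_r\br^{\kappa\lambda}_r\,dr\Big),\qquad\mu=z\varsigma .
\]
Then $dz=z\Psi\,d\BY$. The path $\mu(\Gamma^\lambda\varphi)=z(\Phi^\lambda(\varphi)+\varsigma(\varphi)\Psi^\lambda)$ is controlled with derivative $\mu(\Gamma^{\kappa\lambda}\varphi)$, uniformly for $|\varphi|_3\le1$. In \eqref{eq:chain} for the product $z\,\varsigma(\varphi)$, the bracket term cancels the last term of \eqref{eq:KS}. So $\mu$ solves \eqref{eq:zakai}, and $\mu=\mu^\BY$ by Theorem \ref{thm:uniqueness}. Finally $d\mu(1)=z\Psi\,d\BY=dz$, so $z=\mu^\BY(1)$.
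\end{proof}

\section{Uniform regularity of the scheme}\label{sec:regularity}

This section proves Proposition \ref{prop:bound}. Assumption U is in force.

\subsection{Products of positive operators}

Consider functions $q$ on $\R^d$ with values in the symmetric $m\times m$ matrices. These matrices carry the operator norm and the order $\preceq$ of quadratic forms, and $I$ denotes the constant function equal to the identity. For a linear operator $R$ on the space $\C^0_b$ of such functions, set
\[
\|R\|_\beta=\sup\{|Rq|_0:\ |q|_\beta\le1\}.
\]
Call $R$ \emph{positive} if $q\succeq0$ implies $Rq\succeq0$. Since $-|q|_0I\preceq q\preceq|q|_0I$, a positive operator satisfies
\begin{equation}\label{eq:pos}
\|R\|_0=|RI|_0 .
\end{equation}

\begin{lemma}\label{lem:positive}
Let $G_{s,t}$ and $Q_{s,t}$ be linear operators on $\C^0_b$, with $Q_{s,t}$ positive. Suppose that, for some $K\ge1$ and all $s<u<t$:
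\begin{enumerate}[(a)]
\item $\|G_{s,t}\|_0\le K$, and for $q\in\C^\gamma_b$ one can write $G_{s,t}q=q+q_1+q_2$ with $|q_j|_{\gamma-j}\le K(t-s)^{j\alpha}|q|_\gamma$;
\item $\|G_{s,u}G_{u,t}-G_{s,t}\|_\gamma\le K(t-s)^{\gamma\alpha}$;
\item $\|Q_{s,t}-G_{s,t}\|_\gamma\le K(t-s)$.
\end{enumerate}
Then $\|Q_{t_0,t_1}\cdots Q_{t_{n-1},t_n}\|_0$ is bounded, uniformly over all equally spaced grids in $[0,T]$.
\end{lemma}

\begin{proof}
Fix a grid, of mesh $\Delta$. For grid points $s<t$, let $U_{s,t}$ be the product of the $Q$'s along the grid from $s$ to $t$, and let $R_{s,t}=U_{s,t}-G_{s,t}$. In this proof $\ell$ ranges over the lengths $2^k\Delta$, $k\ge0$. Let $K_\ell$ be the smallest number $\ge1$ such that
\[
\|R_{s,s+\ell}\|_\gamma\le K_\ell\,\ell\qquad\text{for all grid intervals }[s,s+\ell].
\]
By (c), $K_\Delta\le K$. Put $\omega=\alpha-1/\gamma>0$. We claim that, with $C$ independent of the grid and of $\ell$,
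\begin{equation}\label{eq:doubling}
K_\ell\,\ell\le\ell^\alpha\le1\quad\Longrightarrow\quad\|U_{s,s+\ell}\|_0\le1+C\ell^\alpha\quad\text{and}\quad K_{2\ell}\le(1+C\ell^\omega)K_\ell .
\end{equation}

On a grid interval of length $\ell$, \eqref{eq:pos} and (a) give
\[
\|U\|_0=|UI|_0\le|GI|_0+K_\ell\,\ell\le1+C\ell^\alpha ,
\]
which is the first assertion. In particular $\|R\|_0\le C$. Write $Rq=R(q-q_\varepsilon)+Rq_\varepsilon$ with $\varepsilon=\ell^{1/\gamma}$. Then \eqref{eq:moll} gives
\begin{equation}\label{eq:interp}
\|R\|_{\gamma-j}\le C\big(\varepsilon^{\gamma-j}+K_\ell\,\ell\,\varepsilon^{-j}\big)\le2CK_\ell\,\ell^{1-j/\gamma},\qquad j=1,2 .
\end{equation}
For adjacent grid intervals $[s,u]$ and $[u,t]$, each of length $\ell$, we have the identity
\[
R_{s,t}=U_{s,u}R_{u,t}+R_{s,u}G_{u,t}+(G_{s,u}G_{u,t}-G_{s,t}).
\]
In the norm $\|\cdot\|_\gamma$, the first term is at most $(1+C\ell^\alpha)K_\ell\,\ell$. By (a) and \eqref{eq:interp}, the second is at most $(1+C\ell^\omega+C\ell^{2\omega})K_\ell\,\ell$. By (b), the third is at most $C\ell^{1+\gamma\omega}$. Adding these bounds and dividing by $2\ell$ proves \eqref{eq:doubling}.

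Choose $\ell_0\in(0,1]$, independently of the grid, so small that
\[
2K\ell_0^{1-\alpha}\le1\qquad\text{and}\qquad\prod_{j\ge0}\big(1+C(2^{-j}\ell_0)^\omega\big)\le2 .
\]
By induction on $k$, \eqref{eq:doubling} gives $K_\ell\le2K$ and $\|U_{s,s+\ell}\|_0\le1+C\ell^\alpha$ for all $\ell=2^k\Delta\le\ell_0$.

If $\Delta\le\ell_0$, cut $[t_0,t_n]$ into at most $2T/\ell_0$ blocks of the largest such length and at most one block of each smaller length. Since $\omega<\alpha$, this gives $\|U_{t_0,t_n}\|_0\le2^{2T/\ell_0+1}$. If $\Delta>\ell_0$, the product has at most $T/\ell_0$ factors, and each is bounded by \eqref{eq:pos}, (a) and (c).
\end{proof}

\subsection{The approximate flow property}

Weighted composition operators multiply according to
\[
W[a]\,W[\bar a]=W[a*\bar a],\qquad a*\bar a:=a+\bar a\circ(\mathrm{id}+a^X).
\]

\begin{lemma}\label{lem:flow}
We have $|a_{s,u}*a_{u,t}-a_{s,t}|_3\lesssim\ell^{\gamma\alpha}$.
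\end{lemma}

\begin{proof}
Put $\chi_\theta=\mathrm{id}+\theta a^X_{s,u}$ for $\theta\in[0,1]$. By Chen's relation \eqref{eq:chen},
\begin{equation}\label{eq:defect}
a_{s,u}*a_{u,t}-a_{s,t}=\big[V^\lambda_u\circ\chi_1-V^\lambda_s-V^{\kappa\lambda}_s\delta Y^\kappa_{s,u}\big]\delta Y^\lambda_{u,t}+\big[V^{\kappa\lambda}_u\circ\chi_1-V^{\kappa\lambda}_s\big]\Y^{\kappa\lambda}_{u,t}.
\end{equation}
Let $g$ be one of $DV^\lambda$ and $V^{\kappa\lambda}$. By Assumption U, $|g_u|_{\gamma+1}\lesssim1$ and $|\delta g_{s,u}|_3+|a_{s,u}|_3\lesssim\ell^\alpha$. For $k\le3$, the chain rule gives $D^k(g_u\circ\chi_\theta)=(D^kg_u)\circ\chi_\theta+O(\ell^\alpha)$, and $D^kg_u$ is $(\gamma-2)$-H\"older. Therefore
\begin{equation}\label{eq:comp}
|g_u\circ\chi_\theta-g_s|_3\lesssim\ell^{(\gamma-2)\alpha}.
\end{equation}
This bounds the second term of \eqref{eq:defect}. For the first, \eqref{eq:comp} and Assumption U give, in $\C^3_b$,
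\begin{align*}
V^\lambda_u\circ\chi_1-V^\lambda_u&=\int_0^1(DV^\lambda_u\circ\chi_\theta)\,a^X_{s,u}\,d\theta=(DV^\lambda_s)f^\kappa_s\,\delta Y^\kappa_{s,u}+O(\ell^{(\gamma-1)\alpha}),\\
V^\lambda_u-V^\lambda_s&=V'^{\lambda\kappa}_s\,\delta Y^\kappa_{s,u}+O(\ell^{2\alpha}).
\end{align*}
Adding the two lines and recalling \eqref{eq:a}, we see that the first bracket in \eqref{eq:defect} is $O(\ell^{(\gamma-1)\alpha})$.
\end{proof}

\subsection{Squares of derivatives}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
We may assume that $\varphi$, $b_t$ and $\sigma_t$ are smooth in $x$. Indeed, mollifying them does not increase their $\C^3_b$ norms. For a fixed grid the resulting functions $P_{t_0,t_1}\cdots P_{t_{n-1},t_n}\varphi$ converge pointwise, and a $\C^3_b$ bound passes to pointwise limits.

\smallskip
\noindent{\em Step (1): domination by positive operators.}
For a function $\varphi$ with three bounded continuous derivatives, let $J\varphi(x)\in\R^m$ list the values $\partial^i\varphi(x)$ over all multi-indices with $0\le|i|\le3$. The norms $|J\varphi|_0$ and $|\varphi|_3$ are equivalent. For $a:\R^d\to\R^d\times\R$ of the same regularity, define $Ja$ componentwise. The chain and Leibniz rules give
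\begin{equation}\label{eq:jet}
J(W[a]\varphi)(x)=M(Ja(x))\;J\varphi(x+a^X(x)),
\end{equation}
where $M$ is a smooth function with values in $\R^{m\times m}$ that depends only on $d$. Its explicit form is not needed. Define the positive operator
\[
\hW[a]q(x)=M(Ja(x))\;q(x+a^X(x))\;M(Ja(x))^\top .
\]
At any given point $J\varphi$ can take any value, so \eqref{eq:jet} determines the matrix $M(Ja(x))$. The identities $W[0]=\mathrm{id}$ and $W[a]W[\bar a]=W[a*\bar a]$ therefore imply
\begin{equation}\label{eq:hom}
\hW[0]=\mathrm{id},\qquad\hW[a]\,\hW[\bar a]=\hW[a*\bar a].
\end{equation}
Set
\[
G_{s,t}=\hW[a_{s,t}],\qquad Q_{s,t}=\E\,\hW[a_{s,t}+\eta_{s,t}].
\]
Every bounded random vector $v$ satisfies $(\E v)(\E v)^\top\preceq\E(vv^\top)$. Applied to \eqref{eq:jet} with $a=a_{s,t}+\eta_{s,t}$, this gives
\[
J(P_{s,t}\varphi)\,J(P_{s,t}\varphi)^\top\preceq Q_{s,t}(J\varphi\,J\varphi^\top).
\]
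As the $Q_{s,t}$ are positive, the inequality can be iterated. We obtain
\[
|J(P_{t_0,t_1}\cdots P_{t_{n-1},t_n}\varphi)|_0^2\le\|Q_{t_0,t_1}\cdots Q_{t_{n-1},t_n}\|_0\;|J\varphi|_0^2 .
\]
It remains to verify the hypotheses of Lemma \ref{lem:positive}.

\smallskip
\noindent{\em Step (2): dependence of $\hW[a]$ on $a$.}
Let $|q|_\gamma\le1$. We have $\hW[a]q(x)=\Theta(x,Ja(x))$, where
\[
\Theta(x,p)=M(p)\,q(x+\pi p)\,M(p)^\top
\]
and $\pi$ is the coordinate projection with $\pi Ja=a^X$. For $p$ in a fixed ball, $\Theta$ is bounded in $\C^\gamma_b$, so $D_p\Theta$ is bounded in $\C^{\gamma-1}_b$. Let $0\le\beta\le\gamma-1$. Since $\gamma-1>1$, the function $D_p\Theta(\cdot,Ja)$ is bounded in $\C^\beta_b$ whenever $Ja$ is. Integrating along the segment from $J\bar a$ to $Ja$ gives
\begin{equation}\label{eq:lip}
|\hW[a]q-\hW[\bar a]q|_\beta\lesssim|Ja-J\bar a|_\beta\qquad\text{whenever }|Ja|_\beta+|J\bar a|_\beta\lesssim1 .
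\end{equation}

\smallskip
\noindent{\em Step (3): the three hypotheses.}
For (a), $\|G_{s,t}\|_0\lesssim1$ because $Ja_{s,t}$ is bounded. Put $\bar a=V^\kappa_s\delta Y^\kappa_{s,t}$. Since $V^\kappa_s$ is bounded in $\C^{\gamma+2}_b$ and $V^{\kappa\lambda}_s$ in $\C^{\gamma+1}_b$,
\[
|J\bar a|_{\gamma-1}\lesssim\ell^\alpha,\qquad|Ja_{s,t}-J\bar a|_{\gamma-2}\lesssim\ell^{2\alpha}.
\]
By \eqref{eq:lip}, the functions $q_1=\hW[\bar a]q-\hW[0]q$ and $q_2=\hW[a_{s,t}]q-\hW[\bar a]q$ satisfy the required bounds.

For (b), \eqref{eq:hom} gives $G_{s,u}G_{u,t}=\hW[a_{s,u}*a_{u,t}]$. Now apply \eqref{eq:lip} with $\beta=0$, and Lemma \ref{lem:flow}.

For (c), expand $\Theta$ to first order in $p$ around $Ja_{s,t}(x)$. Since $D_p^2\Theta$ is bounded,
\[
|Q_{s,t}q-G_{s,t}q|_0\lesssim|\E J\eta_{s,t}|_0+\E|J\eta_{s,t}|_0^2\lesssim\ell ,
\]
where the last bound follows from \eqref{eq:P} and $\E\xi=0$.
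\end{proof}

\appendix

\section{Elements of rough analysis}\label{app}

\subsection{Rough paths}

An $\alpha$-H\"older rough path is a pair $\BY=(Y,\Y)$ with $|\delta Y_{s,t}|\lesssim\ell^\alpha$ and $|\Y_{s,t}|\lesssim\ell^{2\alpha}$ that satisfies Chen's relation
\begin{equation}\label{eq:chen}
\Y^{\kappa\lambda}_{s,t}=\Y^{\kappa\lambda}_{s,u}+\Y^{\kappa\lambda}_{u,t}+\delta Y^\kappa_{s,u}\,\delta Y^\lambda_{u,t}.
\end{equation}
We assume that there is a bounded measurable function $\br$, with values in the symmetric matrices, such that
\begin{equation}\label{eq:bracket}
\delta Y^\kappa_{s,t}\,\delta Y^\lambda_{s,t}=\Y^{\kappa\lambda}_{s,t}+\Y^{\lambda\kappa}_{s,t}+\int_s^t\br^{\kappa\lambda}_r\,dr .
\end{equation}
This includes the class $\mathscr C^{0,\alpha,1}$ of \cite{BFLZ25}, for which $\br$ is continuous.

\subsection{Controlled fields and paths}

Let $\beta=k+\theta>1$ with $k$ an integer and $\theta\in(0,1]$. As in \cite{BFS24,BFLZ25}, we write $(g,g')\in\SD\C^\beta_b$ if $\sup_t(|g_t|_\beta+|g'_t|_{\beta-1})<\infty$ and, for $0\le i\le k$ and $0\le j\le k-1$,
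\[
|D^i\delta g_{s,t}|_0+|D^j\delta g'_{s,t}|_0\lesssim\ell^\alpha,\qquad
\big|D^j\big(\delta g^\lambda_{s,t}-g'^{\lambda\kappa}_s\,\delta Y^\kappa_{s,t}\big)\big|_0\lesssim\ell^{2\alpha}.
\]
If $g$ and $g'$ do not depend on $x$, then $g$ is a controlled path with Gubinelli derivative $g'$. Its rough integral $\int g\,d\BY$ is the limit of the sums of $g^\lambda_s\delta Y^\lambda_{s,t}+g'^{\lambda\kappa}_s\Y^{\kappa\lambda}_{s,t}$ over partitions whose mesh tends to zero.

The following chain rule \cite[Theorem 7.7]{FH20} is used only in Section \ref{sec:KS}. Let $y$ be a finite-dimensional path with $dy=c\,dt+g\,d\BY$, where $c$ is bounded and measurable and $g$ is controlled. If $F$ is smooth near the range of $y$, then
\begin{equation}\label{eq:chain}
dF(y)=DF(y)c\,dt+DF(y)g\,d\BY+\tfrac12D^2F(y)(g^\kappa,g^\lambda)\br^{\kappa\lambda}\,dt .
\end{equation}
Here $DF(y)g^\lambda$ has the Gubinelli derivative $D^2F(y)(g^\kappa,g^\lambda)+DF(y)g'^{\lambda\kappa}$ in direction $\kappa$.

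\end{document}
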